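\documentclass{amsart}

\title[Subsets of tori]{A short proof that subsets of tori embed properly into $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
We give a short proof of Wold's theorem that finitely connected subdomains of a torus embed properly into $\CC^2$. The domain is realized as a piece of a closed plane curve, and its boundary is then sent to infinity by shears. The proof needs no variation of moduli, no exposing of points and no polynomial hulls.
\end{abstract}

\maketitle

\section{Introduction, main result and notation}

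Which open Riemann surfaces are biholomorphic to closed complex curves in $\CC^2$? Stein manifolds of dimension $d\geq 2$ embed properly into $\CC^{[3d/2]+1}$ \cite{eg,sc}, but as far as we know the case $d=1$ of this statement is still undecided. Finitely connected planar domains were treated in \cite{gs,wd2}, and early results in positive genus are found in \cite{cf,wd3}.

We give a new proof of the following result.

\begin{theorem}\label{main}
Let $\TT$ be a compact Riemann surface of genus one. Every domain $U\subsetneq\TT$ whose complement has finitely many connected components admits a proper holomorphic embedding into $\CC^2$.
\end{theorem}

This is the main theorem of Wold \cite{wd4}. He assumes in addition that no complementary component is a point. We have no use for this assumption; punctures were also admitted by Kutzschebauch and Poloni \cite{kp}.

Wold embeds a continuous family of perturbations of $U$, and recovers $U$ from the continuity of circle uniformization and Brouwer's theorem. The simplest proof known to us is that of Forstneri\v c and Wold \cite{fw} (see also \cite{af}), which applies to every bordered surface whose closure embeds into $\CC^2$. They keep the complex structure fixed, and pull one point of each boundary curve out to an \emph{exposed} position, from which a rational shear can send it to infinity. Exposing rests on a gluing theorem for biholomorphic maps. Both proofs then invoke the embedding theorem of \cite{wd3}. That theorem depends on Stolzenberg's work on hulls of curves \cite{sb} and on the approximation of isotopies by automorphisms \cite{fl}.

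The proof below uses none of these results. It has two parts:

\smallskip
(i) Identify $U$ with a component of $C\setminus\Gamma$, where $C\subset\CC^2$ is a \emph{closed} smooth complex curve and $\Gamma\subset C$ is a finite union of unbounded real curves.

(ii) Find a domain $\Omega\cong\CC^2$ with $\Omega\cap C=C\setminus\Gamma$.
\smallskip

Part (i) is done in Section 2. A torus carries a function $x$ of degree two, and so any point can be sent to infinity, exposed or not, by a substitution $y\mapsto (y-c)/(x-a)$. This idea comes from Sathaye's theorem on punctured tori \cite{sa} and its geometric proof in \cite{kp}. Our observation is that, when applied at one point of each boundary curve, it replaces both the variation of moduli and the exposing of points.

Part (ii) occupies Sections 3 and 4. Its statement and its plan are in substance those of Wold's treatment of planar domains \cite[Section 4]{wd2}: first move a compact part of $\Gamma$ far away, then correct the ends. We simplify the first step (Lemma \ref{slide}). Since $C$ is the zero set of an entire function $Q$, we can slide $\Gamma$ along itself by the Hamiltonian flow of a multiple of $Q$, and no hulls in $\CC^2$ have to be computed. The only piece of Anders\'en--Lempert theory left is the elementary Lemma \ref{flow}, which goes back to Anders\'en \cite{an} (see also \cite{fr}). The correction of the ends (Lemma \ref{tails}) is Wold's argument, based on an idea of Buzzard and Forstneri\v c \cite{bf}. The passage to the limit is the push-out method of Dixon and Esterle \cite{de}. All these steps are proved here. We quote only Theorem \ref{stout} and the three textbook facts at the beginning of Section 3.

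The coordinates on $\CC^2$ are $(z,w)$. We write $B_r\subset\CC^2$ and $\triangle_r\subset\CC$ for the open ball and disk of radius $r$ about the origin, and $\G$ for the group of holomorphic automorphisms of $\CC^2$ with Jacobian determinant $1$. Spaces $\cO(\cdot)$ of holomorphic functions carry the topology of uniform convergence on compact sets.

\section{Subsets of tori as pieces of plane curves}

We begin with the classical normal form for surfaces of finite topological type.

\begin{theorem}[{\cite[Theorem 8.1]{st}}]\label{stout}
An open Riemann surface with finitely generated first homology group is biholomorphic to $\R\setminus(D_1\cup\dots\cup D_m\cup P)$, where $\R$ is a compact Riemann surface, the $D_j$ are disjoint closed disks with real analytic boundaries, and $P$ is a finite set disjoint from the disks.
\end{theorem}

The next lemma is Sathaye's theorem, with some information on the poles added.

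\begin{lemma}\label{puncture}
Let $\R$ be a compact Riemann surface of genus $0$ or $1$, and let $p_0\in\R$. There is a meromorphic function $x$ on $\R$, whose only pole is $p_0$, such that for each finite set $S\ni p_0$ some meromorphic function $y$ has the following properties:
\begin{itemize}
\item[(a)] $(x,y):\R\setminus S\to\CC^2$ is an injective holomorphic immersion;
\item[(b)] $y$ has a pole at each $q\in S\setminus\{p_0\}$, and this pole is simple if $dx(q)\neq0$ and $x$ does not take the value $x(q)$ elsewhere on $S$.
\end{itemize}
In particular $(x,y)$ embeds $\R\setminus S$ properly.
\end{lemma}

\begin{proof}
Let first $S=\{p_0\}$. In genus $0$ let $x$ be an affine coordinate on $\R\setminus\{p_0\}$ and let $y=0$. In genus $1$ take $p_0$ as the origin and let $(x,y)=(\wp,\wp')$. In both cases $x$ has degree at most two.

Suppose that $y$ has been found for $S$. Let $p\notin S$ and $a=x(p)$. If the fibre $x^{-1}(a)$ contains a point $p'\notin S\cup\{p\}$, put $c=y(p')$; then $c\neq y(p)$ by (a). Otherwise let $c$ be any number different from $y(p)$. We claim that
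$$
\tilde y=\frac{y-c}{x-a}
$$
serves for $S\cup\{p\}$. Away from the fibre, $(x,\tilde y)$ is $(x,y)$ followed by an automorphism of $(\CC\setminus\{a\})\times\CC$. The only point of the fibre outside $S\cup\{p\}$ is $p'$, if it exists. There $x-a$ has a simple zero, because $x$ has degree two. So $\tilde y$ is holomorphic at $p'$ and $dx(p')\neq0$, which proves (a).

At $p$ the function $\tilde y$ has a pole, which is simple if $dx(p)\neq 0$. A pole $q\neq p_0$ of $y$ is also a pole of $\tilde y$, of the same order if $x(q)\neq a$. This proves (b).
\end{proof}

Let $C\subset\CC^2$ be a connected closed complex submanifold of dimension one. Let $\Gamma\subset C$ be the union of finitely many disjoint curves $\gamma_j(\RR)$, where each $\gamma_j:\RR\to C$ is a proper real analytic embedding. Put $\Gamma_\rho=\Gamma\cap\{|z|\leq\rho\}$. We call the pair $(C,\Gamma)$ \emph{admissible} if every $\Gamma_\rho$ is compact and, for some $\rho_0>0$, the set $\Gamma\cap\{|z|\geq\rho_0\}$ is the union of finitely many arcs
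$$
(*)\qquad s\mapsto(z_k(s),w_k(s)),\quad s\geq\rho_0,\qquad\text{with } |z_k(s)|=s \text{ and } z_k(s)\neq z_l(s) \text{ for } k\neq l .
$$

\begin{lemma}\label{model}
The domain $U$ in Theorem \ref{main} is biholomorphic to a connected component of $C\setminus\Gamma$ for some admissible pair $(C,\Gamma)$.
\end{lemma}

\begin{proof}
By duality $H_1(U)\cong\check H^1(\TT,\TT\setminus U)$. This group is finitely generated, because $\check H^0(\TT\setminus U)$ and $H^1(\TT)$ are. So we may write $U=\R\setminus(D_1\cup\dots\cup D_m\cup P)$ as in Theorem \ref{stout}. The genus of $\R$ is that of $U$, hence at most one.

Choose $p_0$ in $P$ or in the interior of one of the disks, and let $x$ be as in Lemma \ref{puncture}. Choose points $p_j\in\partial D_j$ with $dx(p_j)\neq0$ such that the values $x(p_1),\dots,x(p_m)$ are distinct and do not lie in $x(P)$. Let $y$ be the function furnished by the lemma for $S=P\cup\{p_0,\dots,p_m\}$. It has simple poles at $p_1,\dots,p_m$.

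Let $\beta_j:\RR/2\pi\ZZ\to\partial D_j$ be a real analytic diffeomorphism with $\beta_j(0)=p_j$. Then $y(\beta_j(t))=b_j/t+O(1)$ as $t\to0$, with $b_j\neq0$. Choose a polynomial $g$ with $e^{g(x(p_j))}b_j=e^{\pi ij/m}$ for $j=1,\dots,m$. The map
$$
(z,w)=(e^{g(x)}y,\,x)
$$
differs from $(x,y)$ by an automorphism of $\CC^2$, so it identifies $\R\setminus S$ with a closed submanifold $C\subset\CC^2$. Let $\Gamma\subset C$ be the union of the curves $\partial D_j\setminus\{p_j\}$, parametrized by $\gamma_j(t)=\beta_j(\pi+2\arctan t)$.

Near $t=0$ we have a convergent expansion
$$
1/z(\beta_j(t))=e^{-\pi ij/m}\,t+O(t^2).
$$
Thus $|z|$ tends to infinity along each of the $2m$ ends of $\Gamma$, eventually strictly monotonically, and $z/|z|$ tends to the $2m$ distinct limits $\pm e^{\pi ij/m}$. Hence $(C,\Gamma)$ is admissible. Finally, $U$ is connected, and it is open and closed in $C\setminus\Gamma$ because its boundary in $\R$ lies in $S\cup\Gamma$.
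\end{proof}

It remains to establish the following proposition, which is done in Sections 3 and 4.

\begin{proposition}\label{fb}
For every admissible pair $(C,\Gamma)$ there are a domain $\Omega\subset\CC^2$ with $\Omega\cap C=C\setminus\Gamma$ and a biholomorphic map $\Phi:\Omega\to\CC^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{model} and Proposition \ref{fb} we may regard $U$ as a component of $\Omega\cap C$. Then $U$ is a closed submanifold of $\Omega$, so $\Phi|_U$ is a proper embedding into $\CC^2$.
\end{proof}

\section{Moving curves by shears}

We will use three standard facts.

\smallskip
(1) (Runge, Behnke--Stein; see \cite{fo}.) Let $A$ be a compact set in an open Riemann surface $C$, and call the relatively compact components of $C\setminus A$ its \emph{holes}. The union of $A$ and its holes is a compact set without holes. If $A$ has no holes, every function holomorphic near $A$ is a uniform limit on $A$ of functions in $\cO(C)$.

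(2) (Mergelyan; see \cite{ru}.) If $E\subset\CC$ is compact with connected complement, every continuous function on $E$ which is holomorphic in the interior is a uniform limit of polynomials.

(3) (Oka, Cartan; see \cite{gr}.) A closed one-dimensional submanifold $C\subset\CC^2$ is the zero set of an entire function $Q$ with $dQ\neq0$ on $C$. For every Stein open set $N\subset\CC^2$ the restriction map $\cO(N)\to\cO(C\cap N)$ is onto.
\smallskip

For $H\in\cO(\CC^2)$ let $X_H=(\partial H/\partial w,\,-\partial H/\partial z)$ be its Hamiltonian vector field.

\begin{lemma}\label{flow}
Suppose that the flow of $X_H$ exists for $0\leq t\leq\tau$ from every point of a compact set $E$. Then its time-$\tau$ map is a uniform limit on $E$ of elements of $\G$.
\end{lemma}

\begin{proof}
Flows depend continuously on the vector field, so we may replace $H$ by a Taylor polynomial. The $k$th powers of linear forms span the homogeneous polynomials of degree $k$. Hence, up to a constant, $H=H_1+\dots+H_s$, where each $H_i$ has the form $c(\alpha z+\beta w)^k$. The field $X_{H_i}$ is then a function of $\alpha z+\beta w$ times the vector $(\beta,-\alpha)$, so $\id+tX_{H_i}$ is a shear and belongs to $\G$. The composition $\Theta_t\in\G$ of these $s$ shears satisfies
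$$
\Theta_t=\id+tX_H+O(t^2)
$$
uniformly on compact sets, and so does the flow of $X_H$ for small $t$. We compare the two as in Euler's method. The distance $e_k$ on $E$ between the $k$th iterate of $\Theta_{\tau/n}$ and the flow at time $k\tau/n$ satisfies $e_{k+1}\leq(1+b/n)e_k+b/n^2$ as long as $e_k\leq1$, with $b$ independent of $n$ and $k<n$. Since $e_0=0$, we get $e_n=O(1/n)$.
\end{proof}

From now on $(C,\Gamma)$ is a fixed admissible pair. We first move a compact part of $\Gamma$ away.

\begin{lemma}\label{slide}
Let $\Psi\in\G$, and suppose that $L=\Psi^{-1}(\overline B_r)$ is disjoint from $\Gamma$. Let $K\subset C\setminus\Gamma$ and $M\subset\CC^2$ be compact, and let $\rho,\epsilon>0$. Then there is a $\varphi\in\G$ with $|\varphi-\id|<\epsilon$ on $L\cup K$ and $\varphi(\Gamma_\rho)\cap M=\emptyset$.
\end{lemma}

\begin{proof}
Choose $r'>r$ such that the closure of $N=\Psi^{-1}(B_{r'})$ misses $\Gamma$. Take a compact neighborhood of $K\cup(\overline N\cap C)$ in $C\setminus\Gamma$, and let $A$ be its union with its holes in $C$. The curves $\gamma_j(\RR)$ are connected and unbounded, so they miss $A$.

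Choose $a,\tau>0$ such that the arcs $\gamma_j([-a,a])$ cover $\Gamma_\rho$ and the arcs $\gamma_j([\tau-a,\tau+a])$ miss $M$. Let $W\subset\CC$ be a thin closed rectangle with $[-a,\tau+a]$ in its interior. Then each $\gamma_j$ extends to a biholomorphic map from a neighborhood of $W$ onto an open subset of $C$, and the closed disks $\gamma_j(W)$ are disjoint from each other and from $A$. We use $t\in W$ as a coordinate on each of them. Removing these disks does not disconnect any component of $C\setminus A$, so $A\cup\bigcup_j\gamma_j(W)$ has no holes.

Let $Q$ be as in (3). The field $X_Q$ is tangent to $C$ and has no zeros there. By (1) there are $v_n\in\cO(C)$ such that, uniformly,
$$
v_nX_Q\to\partial/\partial t\ \text{ on each }\gamma_j(W),\qquad v_n\to0\ \text{ on }A.
$$

We extend the $v_n$ to entire functions which are small on $N$. By (3) and the open mapping theorem, the restriction map $\cO(N)\to\cO(C\cap N)$ is open. Since $C\cap N\subset A$, there is therefore a sequence $g_n\to0$ in $\cO(N)$ with $g_n=v_n$ on $C\cap N$. Let $\tilde v_n$ be any entire extension of $v_n$, again by (3). Then $(\tilde v_n-g_n)/Q\in\cO(N)$. Taylor expansion in the coordinates $\Psi$ shows that entire functions are dense in $\cO(N)$. Approximating the quotient closely enough by an entire function $f_n$, we obtain
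$$
u_n:=\tilde v_n-Qf_n\in\cO(\CC^2),\qquad u_n|_C=v_n,\qquad u_n\to0\ \text{ in }\cO(N).
$$

Consider the fields $V_n=X_{u_nQ}$. They tend to zero uniformly on a neighborhood of $L$. On $C$ we have $V_n=v_nX_Q$, so trajectories which start in $C$ stay in $C$. There $V_n$ tends to zero on the neighborhood $A$ of $K$, and to $\partial/\partial t$ on the disks $\gamma_j(W)$. Hence for large $n$ the flow of $V_n$ exists up to time $\tau$ on $L\cup K\cup\Gamma_\rho$. As $n\to\infty$ its time-$\tau$ map converges uniformly to the identity on $L\cup K$, and to the map $\gamma_j(t)\mapsto\gamma_j(t+\tau)$ on $\Gamma_\rho$. The latter sends $\Gamma_\rho$ off $M$. Now fix a large $n$ and apply Lemma \ref{flow}.
\end{proof}

The automorphism $\varphi$ may bring distant parts of $\Gamma$ into $M$. One more shear repairs this.

\begin{lemma}\label{tails}
Let $\Psi\in\G$ and $\rho\geq\rho_0$, and suppose that $M=\Psi^{-1}(\overline B_r)$ is disjoint from $\Gamma_\rho$. Then there is a polynomial $h$, as small as we like on $\overline\triangle_\rho$, such that the shear $\sigma(z,w)=(z,w+h(z))$ satisfies $\sigma(\Gamma)\cap M=\emptyset$.
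\end{lemma}

\begin{proof}
Choose $\rho'>\rho$ with $M\subset\triangle_{\rho'}\times\triangle_{\rho'}$, and consider one of the arcs in $(*)$. The open set $\{w:|\Psi(z_k(\rho),w)|>r\}$ contains $w_k(\rho)$, and by the maximum principle it has no bounded component. So it contains a path $\alpha_k:[0,1]\to\CC$ with $\alpha_k(0)=w_k(\rho)$ and $|\alpha_k(1)|\geq\rho'$. By compactness there is a $\delta>0$ such that
$$
(z_k(s),\alpha_k(t))\notin M\quad\text{for all } k,\ s\in[\rho,\rho+\delta],\ t\in[0,1].
$$
By $(*)$, the set $E=\overline\triangle_\rho\cup\bigcup_kz_k([\rho,\rho'])$ is a disk with disjoint arcs attached, and it has connected complement. Define a continuous function $h_0$ on $E$ by $h_0=0$ on $\overline\triangle_\rho$ and
$$
h_0(z_k(s))=\alpha_k\big(\min\{1,(s-\rho)/\delta\}\big)-w_k(s),\qquad\rho\leq s\leq\rho'.
$$
The map $(z,w)\mapsto(z,w+h_0(z))$ sends the compact set $\Gamma_{\rho'}$ off $M$. Indeed, it fixes $\Gamma_\rho$; for $s\leq\rho+\delta$ we use the choice of $\delta$; and for larger $s$ the second coordinate of the image is $\alpha_k(1)$. By (2) we can approximate $h_0$ on $E$ by a polynomial $h$ so closely that $\sigma(\Gamma_{\rho'})\cap M=\emptyset$. The rest of $\Gamma$ lies in $\{|z|>\rho'\}$, which is preserved by $\sigma$ and disjoint from $M$.
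\end{proof}

\section{Pushing the boundary to infinity -- proof of Proposition \ref{fb}}

Let $K_1\subset K_2\subset\cdots$ be compact sets with union $C\setminus\Gamma$. We construct $\Phi_n\in\G$ and $r_n>0$ such that, with $L_n=\Phi_n^{-1}(\overline B_{r_n})$,
\begin{itemize}
\item[(a)] $L_n\cap\Gamma=\emptyset$,
\item[(b)] $|\Phi_n|<r_{n+1}-1$ on $L_n\cup K_n$,
\item[(c)] $|\Phi_{n+1}-\Phi_n|<2^{-n}$ on $L_n\cup K_n$.
\end{itemize}

To start, let $\Phi_1$ be a translation with $0\notin\Phi_1(\Gamma)$ and let $r_1$ be small. Given $\Phi_n$ and $r_n$ satisfying (a), choose $r_{n+1}$ satisfying (b), and $\rho\geq\rho_0$ with $L_n\cup K_n\subset\{|z|\leq\rho\}$. Lemma \ref{slide}, with $M=\Phi_n^{-1}(\overline B_{r_{n+1}})$, gives a $\varphi\in\G$ such that $\Phi_n\circ\varphi$ maps $\Gamma_\rho$ off $\overline B_{r_{n+1}}$. Lemma \ref{tails}, with $\Psi=\Phi_n\circ\varphi$, then gives a shear $\sigma$ such that
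$$
\Phi_{n+1}:=\Phi_n\circ\varphi\circ\sigma
$$
maps all of $\Gamma$ off $\overline B_{r_{n+1}}$. This is (a) for $n+1$. Choosing first $\varphi$ and then $\sigma$ close enough to the identity on $L_n\cup K_n$, we also get (c).

By (b) we have $r_{n+1}>r_n+1$, and by (b) and (c) the set $L_n\cup K_n$ lies in the interior of $L_{n+1}$. Therefore $\Omega=\bigcup_nL_n$ is a domain, and with (a) we get $\Omega\cap C=C\setminus\Gamma$. By (c) the maps $\Phi_n$ converge locally uniformly on $\Omega$ to a holomorphic map $\Phi$. It has Jacobian determinant $1$, and $|\Phi-\Phi_n|\leq1$ on $L_n$.

We claim that $\Phi:\Omega\to\CC^2$ is proper. Let $n\geq3$, so that $r_n>2$. By (c), the compact set $\Phi_{n+1}(L_n)$ contains a point of $B_1$, and its boundary $\Phi_{n+1}(\partial L_n)$ misses $B_{r_n-1}$. Since $B_{r_n-1}$ is connected, it is contained in $\Phi_{n+1}(L_n)$. As $\Phi_{n+1}$ is injective, $|\Phi_{n+1}|\geq r_n-1$ outside $L_n$. Hence
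$$
|\Phi|\geq r_n-2\quad\text{on }L_{n+1}\setminus L_n,
$$
and the claim follows because $r_n\to\infty$.

A proper local biholomorphism is a covering map. Since $\Omega$ is connected and $\CC^2$ is simply connected, $\Phi$ is biholomorphic. This proves Proposition \ref{fb}, and with it Theorem \ref{main}. \hfill$\square$

\end{document}
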